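\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,thm-restate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A Question of Scott and Seymour:\\Rainbow Paths in Long Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A ``hole'' is an induced cycle of length at least four, and a set of vertices in a properly colored graph is ``rainbow'' if its members have different colors. Two structures are known to appear in every properly colored graph of bounded clique number and large chromatic number: a long hole (Chudnovsky, Scott and Seymour) and a long induced rainbow path (Scott and Seymour). Scott and Seymour asked whether the path can always be found inside the hole. We show that it can. For all $s$ and $\kappa$ there is a number $c$ such that, in every proper coloring of a graph with clique number at most $\kappa$ and chromatic number greater than $c$, some hole has $s$ consecutive vertices that form a rainbow set. For graphs with no $K_{2,r}$ subgraph we show that $c=16r^3s^4$ suffices. This bound uses the greedy method by which Basavaraju, Chandran, Francis and Murali find induced rainbow paths when any two vertices have few common neighbours. For general graphs of bounded clique number, we measure a common neighbourhood by the number of colors on it instead of by its size.
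\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs in this paper are simple and undirected. They are finite, except for one auxiliary graph in Section~\ref{sec:general}. We write $\chi(G)$ and $\omega(G)$ for the chromatic number and the clique number of $G$. A graph is \emph{$F$-free} if it has no subgraph, induced or otherwise, isomorphic to $F$. A \emph{hole} is an induced cycle with at least four vertices.

A \emph{colored graph} is a graph $G$ together with a proper vertex coloring, always denoted by $\phi$, whose colors are natural numbers. We make no assumption on how many colors $\phi$ uses. A set of vertices, or a subgraph, is \emph{rainbow} if $\phi$ is injective on it. A hole is \emph{$s$-rainbow} if it has a rainbow subpath on $s$ vertices. Such a hole has length at least $s$, and the subpath is an induced rainbow path of $G$ whenever it is not the whole vertex set of the hole. Throughout, $s\geq 3$ is an integer.

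\section{Preliminaries}

\subsection{Long holes and rainbow paths}

Gy\'arf\'as~\cite{Gyarfas} proved that graphs of bounded clique number and large chromatic number contain long induced paths. This has been strengthened in two directions. The first, conjectured by Gy\'arf\'as in the same paper, closes the path into a cycle.

\begin{theorem}[Chudnovsky, Scott, Seymour~\cite{CSS}]\label{thm:css}
For all $s$ and $\kappa$, every graph with clique number at most $\kappa$ and sufficiently large chromatic number has a hole of length at least $s$.
\end{theorem}

The second makes the path rainbow in a coloring that is given in advance.

\begin{theorem}[Scott, Seymour~\cite{SS}]\label{thm:ss}
For all $s$ and $\kappa$, every colored graph with clique number at most $\kappa$ and sufficiently large chromatic number has an induced rainbow path on $s$ vertices.
\end{theorem}

Work on the second direction began with a question of Aravind on triangle-free graphs; see Babu et al.~\cite{Babu} and Gy\'arf\'as and S\'ark\"ozy~\cite{GS}. Later work, by Basavaraju, Chandran, Francis and Murali~\cite{BCFM} and by Aravind, Gupta and Mathew~\cite{AGM}, concerns the chromatic number needed to force the path. In particular, it is shown in~\cite{BCFM} that $O(rs^2)$ is enough in $K_{2,r}$-free graphs. The survey~\cite{Survey} gives further background.

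The obvious common strengthening of Theorems~\ref{thm:css} and~\ref{thm:ss} would be a long rainbow hole. A well-known example rules this out.

\begin{proposition}\label{prop:shift}
There are triangle-free colored graphs of arbitrarily large chromatic number in which every cycle has three consecutive vertices that are not rainbow.
\end{proposition}
\begin{proof}
Take the shift graph of Erd\H{o}s and Hajnal~\cite{EH} (see also~\cite{Survey}). Its vertices are the triples $(a,b,c)$ with $1\leq a<b<c\leq n$, and $(a,b,c)$ is adjacent to $(b,c,d)$. It is triangle-free and its chromatic number tends to infinity with $n$. Give $(a,b,c)$ the color $b$. If $(a,b,c)$ has the largest color on a cycle, then both its neighbours on the cycle have color $a$.
\end{proof}

So only a part of the hole can be required to be rainbow, and Scott and Seymour asked whether that much is true.

\begin{question}[Scott, Seymour~\cite{SS}]\label{q:main}
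Fix $s$ and $\kappa$. Does every colored graph with clique number at most $\kappa$ and sufficiently large chromatic number have an $s$-rainbow hole?
\end{question}

We know of no earlier answer, even for triangle-free graphs. The difficulty is that the neighbours of an induced rainbow path may separate its two ends, and none of the results above prevents this.

\subsection{Our results}

We answer Question~\ref{q:main} affirmatively.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
For all $s\geq 3$ and $\kappa\geq 1$ there is a number $c(s,\kappa)$ such that every colored graph $G$ with $\omega(G)\leq\kappa$ and $\chi(G)>c(s,\kappa)$ has an $s$-rainbow hole.
\end{restatable}

\begin{remark}
Theorem~\ref{thm:main} implies Theorems~\ref{thm:css} and~\ref{thm:ss}, and its proof uses neither of them. By Proposition~\ref{prop:shift}, one cannot ask in addition that every three consecutive vertices of the hole be rainbow.
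\end{remark}

The last part of the proof uses an ultraproduct, and we do not obtain an explicit value of $c(s,\kappa)$. For the graphs studied in~\cite{BCFM} we obtain a polynomial bound.

\begin{restatable}{theorem}{sparsethm}\label{thm:sparse}
Let $r\geq 2$ and $s\geq 3$. Every $K_{2,r}$-free colored graph $G$ with $\chi(G)>16r^3s^4$ has an $s$-rainbow hole.
\end{restatable}

The method of~\cite{BCFM} grows a path one vertex at a time. A greedy refinement of the coloring provides many candidates for the next vertex, and $K_{2,r}$-freeness ensures that each vertex already chosen rules out only a few of them. Section~\ref{sec:sparse} applies this method directly to prove Theorem~\ref{thm:sparse}.

Bounded clique number gives no control on the size of common neighbourhoods, so for Theorem~\ref{thm:main} we count their colors. In Section~\ref{sec:common} we show that a graph of large chromatic number with no $s$-rainbow hole has many pairs of vertices whose common neighbourhood carries many colors. In Section~\ref{sec:general} these pairs become the source of candidates for a second greedy construction: the candidates carry many colors, and each vertex already chosen rules out only a few of those colors.

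Three other ideas are adapted from earlier work. Lemma~\ref{lem:union} plays the role of the lemma on gradings in~\cite{SS}. Lemma~\ref{lem:path} is a variant of the path argument of Gy\'arf\'as~\cite{Gyarfas}. The case division in Section~\ref{sec:general} follows the ``cables'' and ``multicovers'' of~\cite{CSS}.

\subsection{Notation}

For $X\subseteq V(G)$, we write $\chi(X)$ for $\chi(G[X])$ and $\phi(X)$ for the set of colors on $X$. The open and closed neighbourhoods of a vertex $v$ are $N(v)$ and $N[v]$, and $N[X]=\bigcup_{v\in X}N[v]$. We identify a path with its vertex set when convenient. Two disjoint sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is. We use the Gallai--Roy theorem~\cite{Gallai,Roy}: every orientation of a graph $H$ has a directed path on $\chi(H)$ vertices.

\section{Rainbow paths in holes of $K_{2,r}$-free graphs}\label{sec:sparse}

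We begin with two lemmas that are used throughout the paper.

\begin{definition}[Layer]
A \emph{layer} is a triple $(Z,U,L)$ of disjoint vertex sets such that $G[Z]$ is connected, $Z$ is anticomplete to $L$, every vertex of $U$ has a neighbour in $Z$, and every vertex of $L$ has a neighbour in $U$. The neighbours in $U$ of a vertex $v\in L$ are its \emph{parents}.
\end{definition}

Replacing $L$ by a subset gives another layer.

\begin{lemma}\label{lem:layer}
Let $k\geq 1$, and suppose that $\chi(N(v))\leq k$ for every vertex $v$. Then every set $X$ with $\chi(X)>2k$ contains a layer $(Z,U,L)$ with $\chi(L)>k$.
\end{lemma}
\begin{proof}
Take a component of $G[X]$ with chromatic number greater than $2k$, and let $D_0,D_1,\ldots$ be its distance classes from some vertex. Classes of the same parity are anticomplete, so $\chi(D_j)>k$ for some $j$. By hypothesis $j\geq 2$. Take $Z=D_0\cup\cdots\cup D_{j-2}$, $U=D_{j-1}$ and $L=D_j$.
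\end{proof}

\begin{lemma}\label{lem:close}
Let $P$ be an induced path with ends $a,a'$, and let $W=w_1\cdots w_s$ be a rainbow subpath of $P$ containing neither end. Let $w_0$ and $w_{s+1}$ be the vertices just before and just after $W$ on $P$. In each of the following cases, $G$ has an $s$-rainbow hole:
\begin{enumerate}[label=(\roman*)]
\item\label{close1} Some walk from $w_0$ to $w_{s+1}$ has all its internal vertices outside $N[W]$.
\item\label{close2} There is a layer $(Z,U,L)$ with $W\cup\{a,a'\}\subseteq L$ in which each of $a,a'$ has a parent with no neighbour in $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case~\ref{close1}, a shortest such walk forms a hole together with $W$. In case~\ref{close2}, follow $P$ from $w_0$ to $a$, move to the given parent of $a$, pass through $Z$ to the given parent of $a'$, and follow $P$ from $a'$ to $w_{s+1}$. This is a walk as in~\ref{close1}.
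\end{proof}

\sparsethm*
\begin{proof}
Put $n=2rs^2$, so that $16r^3s^4=4rn^2$. Every neighbourhood induces a graph of maximum degree at most $r-1$, so Lemma~\ref{lem:layer} gives a layer $(Z,U,L)$ with $\chi(L)>2rn^2$.

Apply the greedy refinement of~\cite{Babu,BCFM} to $G[L]$. That is, go through $L$ in nondecreasing order of $\phi$, and let $\alpha(v)$ be the least positive integer not yet assigned to a neighbour of $v$. Then $\alpha$ is a proper coloring of $G[L]$. For each $v\in L$ and $1\leq j<\alpha(v)$, some neighbour $u\in L$ of $v$ has $\alpha(u)=j$ and $\phi(u)<\phi(v)$.

We choose vertices $v_1,\ldots,v_n\in L$, and a parent $y_i$ of each $v_i$. Start with $\alpha(v_1)>2rn^2$; each step will decrease $\alpha$ by at most $2rn$. Suppose that $v_1,\ldots,v_i$ and their parents have been chosen, where $i<n$. Then $\alpha(v_i)>2rn$, so $v_i$ has $2rn$ neighbours in $L$ with smaller $\phi$-color and with $\alpha$-values $\alpha(v_i)-1,\ldots,\alpha(v_i)-2rn$. Each of $v_1,\ldots,v_{i-1},y_1,\ldots,y_i$ is adjacent to at most $r-1$ of these candidates. Hence some candidate is adjacent to none of them, and we take it as $v_{i+1}$.

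The path $v_1\cdots v_n$ is induced and rainbow, and $y_i$ is not adjacent to $v_j$ for $j>i$. In particular the $y_i$ are distinct. Let $W=v_2\cdots v_{s+1}$ and $W'=v_{s+2}\cdots v_{2s+1}$. At most $(r-1)s^2$ vertices have neighbours in both $W$ and $W'$. Since $n-2s-1>(r-1)s^2$, there is $j\geq 2s+2$ such that $y_j$ has no neighbour in one of $W,W'$. The vertex $y_1$ has no neighbour in either. Apply Lemma~\ref{lem:close}\ref{close2} to $v_1\cdots v_j$.
\end{proof}

\section{Common neighbourhoods with many colors}\label{sec:common}

We prove Theorem~\ref{thm:main} by induction on $\kappa$, and we may take $c(s,1)=1$. For the rest of the paper, fix $s$ and $\kappa\geq 2$, and assume that $\tau=c(s,\kappa-1)\geq 1$ exists. Let $\mathcal{C}$ be the class of colored graphs with clique number at most $\kappa$ and no $s$-rainbow hole. We must show that $\chi$ is bounded on $\mathcal{C}$.

The class $\mathcal{C}$ is closed under taking induced subgraphs. In a member of $\mathcal{C}$, every set with no clique of size $\kappa$ has chromatic number at most $\tau$. In particular, $\chi(N(v))\leq\tau$ for every vertex $v$.

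\subsection{Short lists of colors}

Our first lemma handles colorings like the one in Proposition~\ref{prop:shift}.

\begin{lemma}\label{lem:lists}
For every $t\geq 0$ there is a number $f(t)\geq 1$ with the following property. Let $G\in\mathcal{C}$, and let each vertex $v$ have a set $\Gamma(v)$ of at most $t$ colors. If every edge $uv$ satisfies $\phi(u)\in\Gamma(v)$ or $\phi(v)\in\Gamma(u)$, then $\chi(G)\leq f(t)$.
\end{lemma}
\begin{proof}
We use induction on $t$, with $f(0)=1$. Let $t\geq 1$ and put
\[
\ell=4t(s+1),\qquad k=\max\{\tau,\ f(t-1)+1,\ (2t+1)^{\ell}\},\qquad f(t)=2k^{3^t}.
\]
By adding colors we may assume that $\Gamma(v)=\{\gamma_1(v),\ldots,\gamma_t(v)\}$ has exactly $t$ elements. For a color $i$, let $K_i=\{v\colon i\in\Gamma(v)\}$. Delete from $K_i$ the vertices of color $i$, and delete $i$ from the sets $\Gamma(v)$ of the others. The inductive hypothesis then applies, so $\chi(K_i)\leq f(t-1)+1\leq k$.

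Suppose that $\chi(G)>f(t)$, and take a layer $(Z,U,L)$ with $\chi(L)>k^{3^t}$. Direct each edge of $G[L]$ from its end $u$ of smaller color to its other end $v$, and label it with the signs of the $t$ numbers $\gamma_j(v)-\gamma_j(u)$. There are at most $3^t$ labels. So the edges with some one label form a graph $H$ with $\chi(H)>k$. No sign in this label is zero, since otherwise each component of $H$ would lie in some $K_i$. By the Gallai--Roy theorem, $H$ has a directed path $P$ with more than $k$ vertices. Each of $\phi,\gamma_1,\ldots,\gamma_t$ is strictly monotone along $P$.

Every vertex $y$ of $G$ has at most $2t$ neighbours in $P$. Indeed, at most $t$ vertices $p\in P$ have $\phi(p)\in\Gamma(y)$, and at most $t$ have $\phi(y)\in\Gamma(p)$. Thus $G[P]$ is connected, has maximum degree at most $2t$, and has more than $(2t+1)^\ell$ vertices. It therefore contains an induced path $Q$ on $\ell$ vertices, and $Q$ is rainbow.

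Choose a parent of each end of $Q$, and mark the neighbours of these parents on $Q$. At most $4t$ vertices are marked, including both ends. The unmarked vertices number at least $4ts$ and form fewer than $4t$ subpaths. So there are $s$ consecutive unmarked vertices, and Lemma~\ref{lem:close}\ref{close2} gives an $s$-rainbow hole, a contradiction.
\end{proof}

From now on, put $F=f(s+3)$.

\begin{definition}[Closed set]
Let $S\subseteq X\subseteq V(G)$. We say that $S$ is \emph{$t$-closed in $X$} if $|\phi(N(v)\cap (X\setminus S))|\leq t$ for every $v\in S$.
\end{definition}

\begin{lemma}\label{lem:union}
Let $G\in\mathcal{C}$ and $t\leq s+3$. If $S_1,\ldots,S_n$ are $t$-closed in $X$ and each has chromatic number at most $c$, then $\chi(S_1\cup\cdots\cup S_n)\leq cF$.
\end{lemma}
\begin{proof}
Let $T_i=S_i\setminus\bigcup_{j<i}S_j$. We can split the union into $c$ sets, each of which meets every $T_i$ in an independent set. Let $Q$ be one of these sets. For $v\in Q\cap T_i$, put $\Gamma(v)=\phi(N(v)\cap(X\setminus S_i))$. Every edge of $G[Q]$ joins some $u\in T_i$ to some $v\in T_j$ with $i<j$. Then $v\notin S_i$, so $\phi(v)\in\Gamma(u)$. By Lemma~\ref{lem:lists}, $\chi(Q)\leq F$.
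\end{proof}

\subsection{Growing an induced rainbow path}

The argument of Gy\'arf\'as extends a path while keeping its last vertex attached to a component of large chromatic number. Deleting a color class may destroy such a component. We therefore need a stronger form of attachment.

\begin{definition}[Control]
A set $S\subseteq X$ \emph{$(t,c)$-controls} $X$ if every $t$-closed subset of $X$ that contains $S$ has chromatic number greater than $c$. We use the same term for a vertex $v$ when $S=\{v\}$.
\end{definition}

If $S$ controls $X$, then so does every subset of $X$ that contains $S$, with the same parameters.

\begin{lemma}\label{lem:control}
Let $G\in\mathcal{C}$, $X\subseteq V(G)$ and $c\geq 1$.
\begin{enumerate}[label=(\roman*)]
\item\label{con1} If $\chi(X)>cF$, then some vertex $(s+3,c)$-controls $X$.
\item\label{con2} Let $0\leq t\leq s+2$. Suppose that $\chi(S)\leq d$ and that $S$ $(t+1,d+cF)$-controls $X$. Then some $v\in S$ $(t,c)$-controls the set
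\[
X'=\{v\}\cup\{u\in X\setminus S\colon\phi(u)\neq\phi(v)\}.
\]
Moreover, $v$ has a neighbour in $X'$.
\end{enumerate}
\end{lemma}
\begin{proof}
If~\ref{con1} fails, then $X$ is a union of $(s+3)$-closed subsets of chromatic number at most $c$. This contradicts Lemma~\ref{lem:union}.

For~\ref{con2}, suppose that for every $v\in S$ there is a set $S_v\ni v$ that is $(t+1)$-closed in $(X\setminus S)\cup\{v\}$ and has $\chi(S_v)\leq c$. The union $T$ of these sets contains $S$ and is $(t+1)$-closed in $X$. Each $S_v\setminus S$ is $(t+1)$-closed in $X\setminus S$, so Lemma~\ref{lem:union} gives $\chi(T)\leq d+cF$. This is a contradiction.

Hence some $v\in S$ $(t+1,c)$-controls $(X\setminus S)\cup\{v\}$. That set differs from $X'$ only in vertices of one color, so every $t$-closed subset of $X'$ is $(t+1)$-closed in it. Thus $v$ $(t,c)$-controls $X'$. Finally, $\{v\}$ is not $t$-closed in $X'$, because $c\geq 1$. So $v$ has a neighbour in $X'$.
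\end{proof}

\begin{lemma}\label{lem:path}
For every $d\geq 1$ there is a number $b(d)$ with the following property. Let $G\in\mathcal{C}$ and let $L\subseteq V(G)$ have $\chi(L)>b(d)$. Let $R$ be a symmetric relation on $L$ such that related vertices are at distance at most two in $G$, and the set $R(x)$ of vertices related to $x$ has $\chi(R(x))\leq d$ for every $x\in L$. Then $G$ has an induced path $P$ with ends $a,a'\in L$, and $P$ has a rainbow subpath $W\subseteq L\setminus\{a,a'\}$ on $s$ vertices, such that neither $a$ nor $a'$ is related to a vertex of $W$.
\end{lemma}
\begin{proof}
Put $c_0=sd$, $c_{i+1}=d+\tau+1+c_iF$ and $b(d)=c_{s+3}F$. We apply Lemma~\ref{lem:control}\ref{con2} a total of $s+3$ times, always to a set $S$ with $\chi(S)\leq d+\tau+1$.

By Lemma~\ref{lem:control}\ref{con1}, some vertex $a$ $(s+3,c_{s+3})$-controls $L$. First take $S=(N[a]\cap L)\cup R(a)$. We obtain $v\in S$ that $(s+2,c_{s+2})$-controls a set $X'\subseteq(L\setminus S)\cup\{v\}$. Since $v$ has a neighbour in $X'$, we have $v\neq a$. Let $y=v$ if $v$ is adjacent to $a$. Otherwise let $y$ be a common neighbour of $a$ and $v$ in $G$.

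Next take the subset $N[y]\cap X'$ of $X'$, which contains $v$. We obtain $v_0\in N[y]\cap X'$ that $(s+1,c_{s+1})$-controls a set $X_0\subseteq(X'\setminus N[y])\cup\{v_0\}$. As before, $v_0\neq y$. The only vertex of $X'$ that can lie in $N[a]$ is $y$, so $a,y,v_0$ is an induced path. Also, $X_0\setminus\{v_0\}$ is disjoint from $N[a]\cup N[y]\cup R(a)$.

For $i=1,\ldots,s+1$, take the subset $N[v_{i-1}]\cap X_{i-1}$ of $X_{i-1}$. We obtain a neighbour $v_i\in X_{i-1}$ of $v_{i-1}$ that $(s+1-i,c_{s+1-i})$-controls
\[
X_i=\{v_i\}\cup\{u\in X_{i-1}\setminus N[v_{i-1}]\colon\phi(u)\neq\phi(v_i)\}.
\]
Then $a,y,v_0,v_1,\ldots,v_{s+1}$ is an induced path. Its subpath $W=v_1\cdots v_s$ is rainbow and disjoint from $R(a)$. The set $X_{s+1}\setminus\{v_{s+1}\}$ is anticomplete to $\{a,y,v_0,\ldots,v_s\}$.

The component of $G[X_{s+1}]$ containing $v_{s+1}$ is $0$-closed in $X_{s+1}$, so its chromatic number exceeds $sd$. Hence it has a vertex $a'\notin\bigcup_{w\in W}R(w)$. To get $P$, extend our path by a shortest path from $v_{s+1}$ to $a'$ in this component.
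\end{proof}

\subsection{Many colors on common neighbours}

For a vertex $x$ and an integer $m\geq 1$, define
\[
R_m(x)=\{v\neq x\colon |\phi(N(x)\cap N(v))|\geq m\}.
\]
This defines a symmetric relation $R_m$ in which related vertices are at distance at most two.

\begin{lemma}\label{lem:rich}
For all $m,d\geq 1$, every $G\in\mathcal{C}$ of sufficiently large chromatic number has a vertex $x$ with $\chi(R_m(x))>d$.
\end{lemma}
\begin{proof}
Let $G\in\mathcal{C}$ have $\chi(R_m(x))\leq d$ for every $x$. We bound $\chi(G)$. For $e\geq 1$, put $g(e)=2\max\{\tau,\ b(d)+b(sme)\}$.

\medskip
\noindent\textbf{Claim.} \emph{Every set $X$ with $\chi(X)>g(e)$ contains a layer $(Z,U,L)$ such that $\chi(L)>e$ and all vertices of $U$ have the same color.}
\medskip

By Lemma~\ref{lem:layer}, $X$ contains a layer $(Z,U,L)$ with $\chi(L)>b(d)+b(sme)$. For $v\in L$, let $\Pi(v)$ be the set of colors of the parents of $v$. Let $L'=\{v\in L\colon|\Pi(v)|\geq sm\}$.

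Suppose that $\chi(L')>b(d)$. Apply Lemma~\ref{lem:path} to $L'$ and $R_m$, obtaining $a$, $a'$ and $W$. The neighbours of $a$ that have a neighbour in $W$ carry at most $s(m-1)$ colors. So some parent of $a$ has no neighbour in $W$, and the same holds for $a'$. This contradicts Lemma~\ref{lem:close}\ref{close2}. Hence $\chi(L\setminus L')>b(sme)$.

For a color $i$, let $K_i=\{v\in L\colon i\in\Pi(v)\}$. Suppose that $\chi(K_i)\leq e$ for all $i$. Relate two distinct vertices of $L\setminus L'$ if they have a common parent. The vertices related to $x$ lie in $\bigcup_{i\in\Pi(x)}K_i$, which has chromatic number at most $sme$. So Lemma~\ref{lem:path} gives $a$, $a'$ and $W$ such that no parent of $a$ or $a'$ has a neighbour in $W$. This again contradicts Lemma~\ref{lem:close}\ref{close2}. Thus $\chi(K_i)>e$ for some $i$, and $(Z,U\cap\phi^{-1}(i),K_i)$ is the required layer. This proves the claim.

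\medskip
Let $M=2sm$, and suppose that $\chi(G)>g^M(b(d))$, where $g^M$ is the $M$th iterate of $g$. Applying the claim $M$ times gives layers $(Z_i,U_i,L_i)$ for $1\leq i\leq M$, each contained in the set $L_{i-1}$ of the previous one, such that each $U_i$ has a single color and $\chi(L_M)>b(d)$. Every vertex of $L_i$ has a neighbour in $U_i$, so the color of $U_i$ does not appear on $L_i$. Hence $U_1,\ldots,U_M$ have different colors.

Apply Lemma~\ref{lem:path} to $L_M$ and $R_m$, obtaining $a$, $a'$ and $W$. There are at most $2s(m-1)<M$ indices $i$ for which $U_i$ contains a common neighbour of a vertex of $W$ and one of $a,a'$. For any other index $i$, Lemma~\ref{lem:close}\ref{close2} applies to the layer $(Z_i,U_i,L_M)$, a contradiction. So $\chi(G)\leq g^M(b(d))$.
\end{proof}

\section{Graphs of bounded clique number}\label{sec:general}

Suppose for a contradiction that $\mathcal{C}$ contains colored graphs $(G_n,\phi_n)$ with $\chi(G_n)\geq n$ for all $n$. We shall repeatedly compare ``many colors'' with ``few colors''. To avoid a long hierarchy of thresholds, we pass to a limit of the sequence.

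\subsection{The limit graph}

Fix a non-principal ultrafilter on $\mathbb{N}$. A statement holds for \emph{almost all} $n$ if the set of $n$ for which it holds belongs to the ultrafilter. Let $(G,\phi)$ be the ultraproduct of the $(G_n,\phi_n)$; see~\cite{CK} for the standard facts. Thus a vertex is a sequence $v=(v_n)$ with $v_n\in V(G_n)$. Two vertices are equal, are adjacent, or have the same color if this is true of their terms for almost all $n$. Every finite induced subgraph of $G$ appears, with the same color classes, in almost all $G_n$. So $\omega(G)\leq\kappa$ and $G$ has no $s$-rainbow hole. Lemma~\ref{lem:close}\ref{close1} remains valid in $G$.

Sets $X_n\subseteq V(G_n)$ define the \emph{internal} set $X$ of all vertices $v$ with $v_n\in X_n$ for almost all $n$. Finite sets, neighbourhoods and color classes are internal, and so are finite unions, intersections and differences of internal sets. If $X\subseteq Y$ are internal, then $X_n\subseteq Y_n$ for almost all $n$. \emph{All vertex sets in this section are internal.}

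A sequence of integers $(a_n)$ is \emph{infinite} if, for every integer $m$, we have $a_n\geq m$ for almost all $n$. Otherwise it is \emph{finite}.

\begin{definition}
A set $X$ is \emph{large} if $(\chi(X_n))$ is infinite, and \emph{small} otherwise. It is \emph{rich} if $(|\phi_n(X_n)|)$ is infinite, and \emph{poor} otherwise. A set $Y$ \emph{richly covers} a set $C$ if $N(v)\cap Y$ is rich for every $v\in C$. It is \emph{effective on} $C$ if it richly covers some large subset of $C$.
\end{definition}

A finite union of small sets is small, and a finite union of poor sets is poor. Color classes are both small and poor. The set $V(G)$ is large. By the choice of $\tau$, each $N[v]$ is small and each large set contains a clique of size $\kappa$. Note also that an effective set is rich.

\begin{lemma}\label{lem:limit}
Let $Y$, $C$ and $D$ be sets.
\begin{enumerate}[label=(\roman*)]
\item\label{lim1} If $Y$ is not effective on $C$, then $N(v)\cap Y$ is poor for all $v\in C$ outside some small set.
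\item\label{lim2} If a union of finitely many sets is effective on $C$, then so is one of them.
\item\label{lim3} If $D$ is large, then it has a large subset $D'$ such that $N(v)\cap Y$ is effective on $C$ either for every $v\in D'$ or for no $v\in D'$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first make a general observation. Let $X$ be a set, and let $h_n$ be a function from $V(G_n)$ to the nonnegative integers for each $n$. Write $h(v)=(h_n(v_n))$. Then $h$ is infinite throughout some large subset of $X$, or $h$ is finite at all vertices of $X$ outside some small set.

To see this, let $X_n[m]=\{v\in X_n\colon h_n(v)\geq m\}$. If for some fixed $m$ these sets define a small set, then the second alternative holds. Otherwise let $m_n$ be the largest $m$ with $\chi(X_n[m])\geq m$. Then $(m_n)$ is infinite, and the sets $X_n[m_n]$ define a large set on which $h$ is infinite.

For~\ref{lim1}, apply the observation to $C$ with $h_n(v)=|\phi_n(N(v)\cap Y_n)|$. Part~\ref{lim2} follows from~\ref{lim1}, because small sets and poor sets are closed under finite unions.

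For~\ref{lim3}, let $h_n(v)$ be the largest $m$ such that
\[
\chi\big(\{u\in C_n\colon|\phi_n(N(u)\cap N(v)\cap Y_n)|\geq m\}\big)\geq m .
\]
Then $h(v)$ is infinite if and only if $N(v)\cap Y$ is effective on $C$. Apply the observation to $D$.
\end{proof}

\subsection{Independent covers}

The next lemma excludes one of the two configurations that will arise. We use the product Ramsey theorem~\cite{GRS} in the following form. For each $r$ there is $M\geq r$ such that, whenever the elements of $\binom{[M]}{2}\times\binom{[M]}{2}$ receive one of $64$ labels, there are $r$-sets $I_0,J_0\subseteq[M]$ for which the label is constant on $\binom{I_0}{2}\times\binom{J_0}{2}$. Fix $r=\max\{s,\kappa+1\}$ and a corresponding $M$.

\begin{lemma}\label{lem:multi}
There do not exist a large set $C$, an index set $I$ of size $M\kappa^M$, and vertices $x_i$ and sets $Y_i$ for $i\in I$, with all of the following properties:
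\begin{enumerate}[label=(\alph*)]
\item The vertices $x_i$ are pairwise nonadjacent and have different colors.
\item Each $x_i$ is complete to $Y_i$, and has no neighbour in $C$ or in $Y_{i'}$ for $i'\neq i$.
\item Each $Y_i$ richly covers $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that they exist. Remove from $C$ the color classes of the $x_i$. We perform $M$ rounds, each of which shrinks $I$, $C$ and the $Y_i$ while keeping $C$ large and preserving (a)--(c). Round $j$ has three steps.
\begin{enumerate}
\item Choose a clique $A\subseteq C$ of size $\kappa$. No vertex is complete to $A$, so each $Y_i$ is the union of the sets $Y_i\setminus N(a)$ for $a\in A$. For each $i\in I$ in turn, use Lemma~\ref{lem:limit}\ref{lim2} to choose $a_i\in A$ and to shrink $C$ to a large set that is richly covered by $Y_i\setminus N(a_i)$.
\item Some vertex $c_j\in A$ equals $a_i$ for at least $|I|/\kappa$ indices $i$. Keep only these indices. For each of them, $N(c_j)\cap Y_i$ is rich, since $c_j$ was in $C$ at the start of the round. Choose $y_{ij}\in N(c_j)\cap Y_i$, one index at a time, with a color different from those of the $x$'s and of all $c$'s and $y$'s chosen so far.
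\item Replace each $Y_i$ by $Y_i\setminus N(c_j)$. Remove from $C$ the closed neighbourhoods and the color classes of $c_j$ and of the vertices $y_{ij}$.
\end{enumerate}
At least $M$ indices survive, and we may call them $1,\ldots,M$. The vertices $x_i$, $c_j$ and $y_{ij}$ for $i,j\in[M]$ all have different colors. The $x$'s and $c$'s together form an independent set. Within this set, $y_{ij}$ is adjacent to $x_i$ and $c_j$ only.

For $i<i'$ and $j<j'$, label $(\{i,i'\},\{j,j'\})$ by the adjacencies among $y_{ij},y_{ij'},y_{i'j},y_{i'j'}$. There are $2^6$ labels. After renumbering, we may assume that the label is constant for indices in $[r]$. If this label contained an edge, then a row, a column, the diagonal or the antidiagonal of the array $(y_{ij})_{i,j\in[r]}$ would be a clique of size $r>\kappa$. So the vertices of this array are pairwise nonadjacent. Now
\[
x_1,\,y_{11},\,c_1,\,y_{21},\,x_2,\,y_{22},\,c_2,\,\ldots,\,x_r,\,y_{rr},\,c_r,\,y_{1r},\,x_1
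\]
is a rainbow hole of length $4r\geq s$, a contradiction.
\end{proof}

\subsection{A sequence of covers}

\begin{definition}[Cover]
For $h\geq 1$, an \emph{$h$-cover} is a triple $(K,Y,C)$ of disjoint sets such that $K$ is a clique of size $h$, $K$ is complete to $Y$ and anticomplete to $C$, $C$ is large, and $Y$ richly covers $C$.
\end{definition}

\begin{lemma}\label{lem:h}
There are $h\geq 1$ and a large set $X$ such that:
\begin{enumerate}[label=(\roman*)]
\item\label{h1} Every large set contains an $h$-cover.
\item\label{h2} If $Y\subseteq X$ is complete to a clique $K\subseteq X$ of size $h+1$, then $Y$ is not effective on any subset of $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D$ be large. For each $n$, let $m_n$ be the largest $m$ such that the graph $G_n[D_n]$ has a vertex $x_n$ with $\chi(R_m(x_n))>m$, where $R_m$ is computed in that graph. Put $m_n=0$ if there is no such $m$. By Lemma~\ref{lem:rich}, $(m_n)$ is infinite. Let $x=(x_n)$, and let $C$ be the set defined by the sets $R_{m_n}(x_n)$. Then $(\{x\},N(x)\cap D,C\setminus N[x])$ is a $1$-cover contained in $D$.

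There is no $h$-cover for $h\geq\kappa$. So there is a largest $h$ that satisfies~\ref{h1}, and some large set $X$ contains no $(h+1)$-cover. If $K$ and $Y$ are as in~\ref{h2} and $Y$ richly covers a large set $C\subseteq X$, then $(K,Y,C\setminus N[K])$ is an $(h+1)$-cover in $X$. This proves~\ref{h2}.
\end{proof}

Fix such $h$ and $X$. The vertices of each clique $K_j$ below are numbered $1,\ldots,h$ arbitrarily.

\begin{lemma}\label{lem:sequence}
There are large sets $X=C^0\supseteq C^1\supseteq\cdots$, cliques $K_1,K_2,\ldots$, and sets $Y_i^i\supseteq Y_i^{i+1}\supseteq\cdots$ for $i\geq 1$, with the following properties:
\begin{enumerate}[label=(\roman*)]
\item For $j\geq 1$, $(K_j,Y_j^j,C^j)$ is an $h$-cover contained in $C^{j-1}$, and no color of $K_j$ appears on $C^j$.
\item For $i\leq j$, $Y_i^j$ richly covers $C^j$.
\item Each pair $i<j$ has one of the following types.
\begin{description}
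\item[Type $p$, where $1\leq p\leq h$:] The $p$th vertex of $K_j$ has no neighbour in $Y_i^j$.
\item[Type $0$:] $K_j$ is complete to $Y_i^j$. Moreover, there is a set $B_{ij}\subseteq Y_i^i$ that richly covers $Y_j^j$ and is such that $N(v)\cap B_{ij}$ is poor for every $v\in C^j$.
\end{description}
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that everything has been defined up to index $j-1$. By Lemma~\ref{lem:limit}\ref{lim3}, applied $j-1$ times, there is a large set $D\subseteq C^{j-1}$ with the following property:
\begin{equation}\label{eq:uniform}
\parbox{0.82\textwidth}{for each $i<j$, the set $N(v)\cap Y_i^{j-1}$ is effective on $C^{j-1}$ either for every $v\in D$ or for no $v\in D$.}
\end{equation}
Choose an $h$-cover $(K_j,Y_j^j,C)$ in $D$, and remove from $C$ the color classes of the vertices of $K_j$. We now treat $i=1,\ldots,j-1$ in turn, each time shrinking $C$ to a large subset. Let $A$ be the set of vertices of $Y_i^{j-1}$ that are complete to $K_j$, and let $B=Y_i^{j-1}\setminus A$.

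Suppose first that $B$ is effective on $C$. By Lemma~\ref{lem:limit}\ref{lim2}, there is $x\in K_j$ such that $Y_i^{j-1}\setminus N(x)$ is effective on $C$. Let $Y_i^j$ be this set, and shrink $C$ to a large set that it richly covers. If $x$ is the $p$th vertex of $K_j$, then the pair $i,j$ has type $p$.

Suppose next that $B$ is not effective on $C$. By Lemma~\ref{lem:limit}\ref{lim1}, we can remove a small set from $C$ so that $N(v)\cap B$ is poor for every $v\in C$. Since $A\cup B$ richly covers $C$, so does $A$. Put $Y_i^j=A$ and $B_{ij}=B$.

To see that the pair has type $0$, it remains to check that $B$ richly covers $Y_j^j$. Take any $x\in K_j$. Then $x\in D$, and $N(x)\cap Y_i^{j-1}$ contains $A$, so it is effective on $C^{j-1}$. Now let $z\in Y_j^j\subseteq D$. By~\eqref{eq:uniform}, $N(z)\cap Y_i^{j-1}$ is also effective on $C^{j-1}$. Its subset $N(z)\cap A$ is complete to the clique $K_j\cup\{z\}$, and so is not effective by Lemma~\ref{lem:h}\ref{h2}. Hence $N(z)\cap B$ is effective, and in particular rich.

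When all $i<j$ have been treated, put $C^j=C$.
\end{proof}

We can now complete the inductive step.

\mainthm*
\begin{proof}
We derive a contradiction from the existence of the graphs $G_n$. Take the sets given by Lemma~\ref{lem:sequence}. By Ramsey's theorem, there is an infinite set of indices in which all pairs have the same type. We shall use the fact that
\begin{equation}\label{eq:nested}
K_j\cup Y_j^j\subseteq C^i\quad\text{whenever } i<j .
\end{equation}

\medskip
\noindent\textbf{The common type is $p\geq 1$.}
Take a set $I$ of $M\kappa^M$ of these indices, and let $e=\max I$. For $i\in I$, let $x_i$ be the $p$th vertex of $K_i$. By~\eqref{eq:nested}, the $x_i$ are pairwise nonadjacent and have different colors, and $x_i$ has no neighbour in $Y_j^e$ for $j\in I$ with $j>i$. For $j\in I$ with $j<i$, the same holds by the definition of type $p$. So the vertices $x_i$, the sets $Y_i^e$ and the set $C^e$ contradict Lemma~\ref{lem:multi}.

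\medskip
\noindent\textbf{The common type is $0$.}
Put $q=s+3$, take indices $i_1<\cdots<i_q$ from our infinite set, and let $e=i_q$. Choose $x\in K_e$ and $z_q\in Y_e^e$. We choose $z_{q-1},\ldots,z_1$ greedily, in this order, with $z_k\in B_k$, where $B_k=B_{i_ki_{k+1}}\subseteq Y_{i_k}^{i_k}$.

Suppose that $z_q,\ldots,z_{k+1}$ have been chosen. The set of candidates $N(z_{k+1})\cap B_k$ is rich. If $k\leq q-2$, then by~\eqref{eq:nested} the vertices $z_{k+2},\ldots,z_q$ and $x$ lie in $C^{i_{k+1}}$. Each of them is therefore adjacent to only a poor set of candidates. Hence we can choose a candidate $z_k$ whose color has not been used by $z_{k+1},\ldots,z_q$ and which, if $k\leq q-2$, is adjacent to none of $z_{k+2},\ldots,z_q,x$.

The path $z_1\cdots z_q$ is induced and rainbow. Let $W=z_2\cdots z_{s+1}$. Then $x$ and $z_q$ lie outside $N[W]$. Choose $x'\in K_{i_1}$. It is adjacent to $z_1$, and it lies outside $N[W]$ because $W\subseteq C^{i_1}$.

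It remains to join $x'$ to $x$. The set $Y=Y_{i_1}^e$ is disjoint from $W$, is complete to $K_{i_k}$ for every $k$, and is effective on $C^e$. For each $z_k\in W$, the set $Y\cap N(z_k)$ is complete to the clique $K_{i_k}\cup\{z_k\}$, so it is not effective on $C^e$ by Lemma~\ref{lem:h}\ref{h2}. By Lemma~\ref{lem:limit}\ref{lim2}, these $s$ sets do not exhaust $Y$. Choose $y\in Y\setminus N[W]$. Then
\[
z_1,\ x',\ y,\ x,\ z_{s+3},\ z_{s+2}
\]
is a walk whose internal vertices lie outside $N[W]$. By Lemma~\ref{lem:close}\ref{close1}, $G$ has an $s$-rainbow hole, a contradiction.

\medskip
Thus $\chi$ is bounded on $\mathcal{C}$, and we may take this bound as $c(s,\kappa)$.
\end{proof}

\end{document}
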